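\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{Mod}

\title{The Birman exact sequence for the Torelli group\\ splits only in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of L. Chen's theorem that the sequence
\[
1\to \pi_1(S_g)\to \I_{g,1}\to \I_g\to 1
\]
has no splitting when $g>3$. The same argument settles the case $g=3$, which Chen left open. A splitting would attach an integer to each of $g$ disjoint handles of $S_g$ in such a way that any $g-1$ of these integers add up to $-1$. For $g\ge 3$ there are no such integers.
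\end{abstract}

\section{Introduction}

Can one choose a point continuously on every fiber of a given surface bundle? When the base and the fiber are aspherical, this amounts to asking whether an extension of fundamental groups splits. This note concerns the bundle whose monodromy is the Torelli group.

Let $S_g$ be a closed oriented surface of genus $g\ge2$, and fix a point $*\in S_g$. Write $\Mod_g$ and $\Mod_{g,1}$ for the \emph{mapping class groups} of $S_g$ and of the pair $(S_g,*)$. The \emph{Torelli groups} $\I_g$ and $\I_{g,1}$ are the kernels of their actions on $H_1(S_g;\Z)$. Forgetting $*$ gives the \emph{Birman exact sequence}
\begin{equation}\label{BES}
1\to \pi_1(S_g,*)\to \I_{g,1}\to \I_g\to 1.
\end{equation}
We prove the following theorem, which for $g>3$ is due to Chen \cite[Theorem 1.1]{Chen}.

\begin{thm}[\bf No splitting over the Torelli group]\label{main}
If $g\ge 3$, then the sequence \eqref{BES} has no splitting.
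\end{thm}

\begin{remark}
The case $g=3$ is stated as open in \cite[Remark 1.2]{Chen}, and we know of no earlier proof of it. The bound is sharp: $\I_2$ is free \cite{Mess92}, so \eqref{BES} splits when $g=2$.
\end{remark}

In topological terms, Theorem \ref{main} says that for $g\ge 3$ the universal $S_g$-bundle over the Torelli space $K(\I_g,1)$ admits no continuous section.

\bigskip\noindent{\large\bf Earlier work}\medskip

For $g>3$ the theorem was claimed by Mess \cite{Mess90}. Chen \cite{Chen} found an error in his argument and gave two proofs. Both start by using the Nielsen--Thurston classification and canonical reduction systems to find the possible lifts of bounding pair maps and separating twists. The first continues with the connectivity of a complex of homologous curves, the lantern relation and a case analysis in braid groups. The second continues with a classification of homomorphisms from surface braid groups and with the Johnson homomorphism.

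Chen and Salter \cite{CS}, starting from the same analysis of lifts, extended the result for $g>3$ to finite index subgroups of $\I_g$. We do not recover that extension. Building on work of Hain \cite{Hain}, Luo and Watanabe \cite{LW} used Hodge theory to exclude, for $g\ge3$, those splittings of \eqref{BES} that induce an $\mathrm{Sp}_{2g}(\mathbb{Q})$-equivariant map on rational abelianizations.

We borrow three ideas from these papers. Testing a splitting on the subgroups that push a subsurface goes back to \cite{Mess90}. Constraining the lift of a bounding pair map by the separating twists that commute with it comes from \cite[Section 2.2]{Chen}. Passing to the fundamental group of the capped surface appears in \cite[Section 3.1]{CS}. In addition, the telescoping relation \eqref{telescope} is standard, and the factor $g-1$ that it produces is familiar from the contraction of Johnson's homomorphism \cite{Johnson}.

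\bigskip\noindent{\large\bf Strategy of the proof of Theorem \ref{main}}\medskip

What shortens the proof is that we never determine the lift of any mapping class. We record only a homology class, and the contradiction is one of divisibility.

A splitting gives a homomorphism $r:\I_{g,1}\to H_1(S_g;\Z)$ that takes the push of $*$ along a loop $a$ to $[a]$. We show that $r$ takes the push of a handle $X$ along $a$ to $n_X[a]$ modulo the homology of $X$, where the integer $n_X$ does not depend on $a$. Now view $S_g$ as a torus carrying $g-1$ handles and the point $*$. Pushing all of them once around the torus gives the identity, so the integers of these handles add up to $-1$. Doing this for each choice of $g-1$ out of $g$ disjoint handles shows that $g-1$ divides $g$.

None of the machinery of the earlier proofs is needed. Beyond elementary surface topology, we use only the four textbook facts stated in Section \ref{background}.

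\section{The proof of Theorem \ref{main}}

Throughout, homology has integer coefficients, $[w]$ is the homology class of a loop $w$, and $\hat\imath$ is the algebraic intersection form. A \emph{curve} is an essential simple closed curve, and $T_c$ is the Dehn twist about $c$. A \emph{handle} is an embedded torus with one boundary component.

\subsection{Background}\label{background}

We multiply loops in the same order as we compose maps.

\begin{enumerate}
\item[(F1)] \emph{Point pushing} \cite[Section 4.2]{FM}. Let $x$ be a point of a possibly punctured surface $\Sigma$ with $\chi(\Sigma)<0$. The kernel of $\Mod(\Sigma,x)\to\Mod(\Sigma)$ is $\pi_1(\Sigma,x)$, and conjugation by $f\in\Mod(\Sigma,x)$ acts on it as $f_*$. A simple loop $a$ corresponds to $T_{a^+}T_{a^-}^{-1}$, where $a^+$ and $a^-$ are the left and right boundary curves of an annular neighborhood of $a$.

\item[(F2)] \emph{Capping} \cite[Proposition 3.19]{FM}. Collapsing a boundary component $\beta$ of a surface to a marked point (equivalently, capping it with a marked disk) induces a homomorphism of mapping class groups with kernel $\langle T_\beta\rangle$.

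\item[(F3)] \emph{Primitive classes} \cite[Proposition 6.2]{FM}. Every primitive class in the first homology of a closed oriented surface is represented by a nonseparating curve.

\item[(F4)] \emph{Axes} \cite[Section I.6.4]{Serre}. An automorphism of a tree that fixes no vertex and inverts no edge preserves a unique line, on which it acts by a nonzero translation.
\end{enumerate}

\subsection{Loops fixed by separating twists}

In this subsection $\Sigma$ is a closed oriented surface of genus at least $2$. The first lemma is well known, and a based version appears in \cite[Section 2.3]{CS}. We include a proof because the loop need not be simple.

\begin{lem}\label{twist}
Let $d\subset\Sigma$ be a separating curve. If $T_d$ fixes the conjugacy class of $w\in\pi_1(\Sigma)$, then $w$ is freely homotopic into one side of $d$.
\end{lem}

\begin{proof}
Make $d$ a geodesic in a hyperbolic metric, and support $T_d$ in a thin collar of $d$. The preimage of the collar in $\mathbb{H}^2$ is a disjoint union of strips. Form the dual tree, which has an edge for each strip and a vertex for each complementary region. The deck transformation $w$ acts on this tree without inversions. If it fixes a vertex, we are done.

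Otherwise, by (F4), $w$ translates a unique line $L$ by some $m>0$. By hypothesis some lift $\widetilde T$ of $T_d$ commutes with $w$. It therefore translates $L$ by some $k\in\Z$. So $F=\widetilde T^{\,m}w^{-k}$ is a lift of $T_d^m$ that preserves every region and every strip of $L$.

On a region of $L$ the map $F$ covers the identity, so it agrees there with a deck transformation. This deck transformation preserves two different strips, hence two different geodesics, and so it is trivial. Thus $F$ is the identity on both boundary lines of each strip of $L$. But a lift of $T_d^m$ that is the identity on one boundary line of a strip shifts the other by $m$ periods. This is a contradiction.
\end{proof}

\begin{lem}\label{line}
Let $a\subset\Sigma$ be a nonseparating curve and let $w\in\pi_1(\Sigma)$. If $T_d$ fixes the conjugacy class of $w$ for every separating curve $d$ disjoint from $a$, then $[w]\in\Z[a]$.
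\end{lem}

\begin{proof}
Let $y$ be a curve disjoint from $a$ such that $\Sigma-(a\cup y)$ is connected. The classes of such curves span $[a]^\perp$, whose orthogonal complement is $\Z[a]$. So it suffices to show that $\hat\imath(w,y)=0$.

Choose a curve $z$ that misses $a$ and crosses $y$ once. Let $z'$ be a band sum of $z$ with a parallel copy of $a$, along an arc that misses $a\cup y$. Then $z'$ also misses $a$ and crosses $y$ once, and $[z']=[z]\pm[a]$. Regular neighborhoods $V$ of $y\cup z$ and $V'$ of $y\cup z'$ are handles disjoint from $a$.

Suppose that $\hat\imath(w,y)\ne0$. Then $w$ cannot be homotoped off $V$ or off $V'$. By Lemma \ref{twist} it can be homotoped into each of them. Since $[a],[y],[z]$ are linearly independent,
\[
[w]\in\big\langle [y],[z]\big\rangle\cap\big\langle [y],[z]\pm[a]\big\rangle=\Z[y].
\]
This contradicts $\hat\imath(w,y)\neq 0$.
\end{proof}

\subsection{Lifts of handle pushes}

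From now on let $g\ge3$, and suppose that $\phi:\I_g\to\I_{g,1}$ is a splitting of \eqref{BES}. Write $\bar f\in\I_g$ for the image of $f\in\I_{g,1}$. Then
\[
f=w_f\,\phi(\bar f)\qquad\text{for a unique } w_f\in\pi_1(S_g,*).
\]
We have $w_{fh}=w_f\cdot\phi(\bar f)_*(w_h)$, and $\phi(\bar f)$ acts trivially on homology. Therefore $r(f):=[w_f]$ defines a homomorphism
\begin{equation}\label{r}
r:\I_{g,1}\to H_1(S_g),\qquad\text{with } r(\gamma)=[\gamma]\ \text{ for all }\gamma\in\pi_1(S_g,*).
\end{equation}

Let $X\subset S_g-\{*\}$ be a handle, and let $q:S_g\to\Sigma=S_g/X$ collapse $X$ to a point $x$. The surface $\Sigma$ has genus $g-1\ge2$. We identify $\Sigma-\{x\}$ with $S_g-X$ as oriented surfaces. If $a$ is a nonseparating simple loop in $\Sigma-\{*\}$ based at $x$, then the curves $a^+,a^-$ of (F1) lie in $S_g-\{*\}$ and are homologous in $S_g$. The \emph{push of $X$ along $a$} is
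\[
P_X(a):=T_{a^+}T_{a^-}^{-1}\in\I_{g,1}.
\]

\begin{prop}[\bf The integer of a handle]\label{integer}
There is an integer $n_X$ such that, for every such loop $a$,
\[
q_*\,r\big(P_X(a)\big)=n_X[a]\quad\text{in } H_1(\Sigma).
\]
\end{prop}

\begin{proof}
{\bf\boldmath Step 1: if $f=P_X(a)$ or $f=T_{\partial X}$, then $q_*r(f)\in\Z[a]$.}

Put $w=q_*(w_f)\in\pi_1(\Sigma,*)$. We check the hypothesis of Lemma \ref{line}. Let $d\subset\Sigma$ be a separating curve disjoint from $a$. After an isotopy, $d$ misses $*$ and the annulus between $a^+$ and $a^-$. Then $d$ is also a separating curve on $S_g$, and $T_d\in\I_{g,1}$ commutes with $f$. Hence the two elements
\[
\phi(\bar f)=w_f^{-1}f\qquad\text{and}\qquad\phi(\overline{T_d})=w_{T_d}^{-1}\,T_d
\]
commute.

The maps $f$ and $T_d$ are supported off $X$, so they descend to $\Sigma$. There $f$ becomes isotopic to the identity relative to $*$. Inner automorphisms also descend along the surjection $q_*:\pi_1(S_g,*)\to\pi_1(\Sigma,*)$. So the two elements above induce commuting automorphisms of $\pi_1(\Sigma,*)$. The first is conjugation by $w^{-1}$. The second, which we call $\theta$, is $(T_d)_*$ followed by an inner automorphism.

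Since $\pi_1(\Sigma,*)$ has trivial center, it follows that $\theta(w)=w$. Thus $T_d$ fixes the conjugacy class of $w$, and Lemma \ref{line} gives $q_*r(f)=[w]\in\Z[a]$.

\medskip\noindent
{\bf\boldmath Step 2: the coefficient does not depend on $a$.}

Applying Step 1 to two loops with independent homology classes gives $q_*r(T_{\partial X})=0$. Let $\mathcal P$ be the subgroup of $\Mod(S_g-\operatorname{int}X,\,*)$ generated by $T_{\partial X}$ and all the elements $T_{a^+}T_{a^-}^{-1}$. Extension by the identity maps $\mathcal P$ to $\I_{g,1}$. Nonseparating simple loops generate $\pi_1(\Sigma-\{*\},x)$, so (F1) and (F2) give an isomorphism
\[
\mathcal P/\langle T_{\partial X}\rangle\cong\pi_1(\Sigma-\{*\},x),\qquad T_{a^+}T_{a^-}^{-1}\mapsto a.
\]
On $\mathcal P$, the homomorphism $q_*r$ therefore factors through the abelianization of this quotient, which is $H_1(\Sigma-\{*\})=H_1(\Sigma)$. In other words, there is an endomorphism $\lambda$ of $H_1(\Sigma)$ with $q_*r(P_X(a))=\lambda[a]$ for all $a$.

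By Step 1 and (F3), $\lambda$ sends every primitive class to an integer multiple of itself. Applying this to the elements $e_k$ of a basis and to the sums $e_k+e_l$ with $k\ne l$ shows that $\lambda$ is multiplication by a single integer $n_X$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Choose disjoint handles $X_1,\dots,X_g$ in $S_g-\{*\}$, and let $n_1,\dots,n_g$ be their integers from Proposition \ref{integer}.

Fix an index $j$, and collapse each $X_i$ with $i\ne j$ to a point $x_i$. This gives a map $p$ from $S_g$ to a torus with $g$ marked points, namely $*$ and the $x_i$. Cut the torus into $g$ parallel annuli $A_1,\dots,A_g$ so that each contains exactly one marked point, lying on its core. Orient the cores so that they all represent the same homology class $c\ne0$. Let $A_k^+$ and $A_k^-$ be the left and right boundary curves of $A_k$, regarded as curves on $S_g-\{*\}$. The cutting curves are disjoint, and each is the left boundary of one annulus and the right boundary of another. Hence
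\begin{equation}\label{telescope}
\prod_{k=1}^{g}T_{A_k^+}T_{A_k^-}^{-1}=1\quad\text{in }\I_{g,1}.
\end{equation}

Apply the homomorphism $p_*r$ to \eqref{telescope}. The factor whose annulus contains $*$ is the push of $*$ along the core, so it contributes $c$ by \eqref{r}. The factor whose annulus contains $x_i$ is the push of $X_i$ along the core. Since $p$ factors through $S_g/X_i$, this factor contributes $n_ic$ by Proposition \ref{integer}. We conclude that
\[
1+\sum_{i\ne j}n_i=0\qquad\text{for each } j=1,\dots,g.
\]
Adding these $g$ equations gives
\[
(g-1)(n_1+\dots+n_g)=-g.
\]
This is impossible, because $g-1$ does not divide $g$ when $g\ge3$. So the splitting $\phi$ does not exist.
\end{proof}

\end{document}
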